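\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\conv}{conv}

\title{Min-Max Degree Triangulation of Point Sets is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Min-Max Degree Triangulation} problem asks for a triangulation of a planar point set whose largest vertex degree is as small as possible.
Jansen showed in 1993 that the problem is NP-hard if some edges of the triangulation are prescribed.
Its complexity for plain point sets has remained open.

We settle this question.
It is NP-complete to decide whether a point set has a triangulation of maximum degree at most six, even if the points are in general position and lie on a grid of polynomial size.
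Hence the optimum cannot be approximated within any factor below $7/6$ unless $\mathrm{P}=\mathrm{NP}$.

The same construction gives hardness for triangulations with prescribed degrees, and for embedding a maximal planar graph of maximum degree six on given points.
The number six is best possible: for point sets in general position, every smaller degree bound can be decided in polynomial time.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in the plane in \emph{general position}, i.e., with no three points on a line.
A \emph{triangulation} of $S$ is a maximal crossing-free straight-line graph with vertex set~$S$.
Its bounded faces are triangles that tile the convex hull $\conv(S)$.
In the \textsc{Min-Max Degree Triangulation} problem, we look for a triangulation of $S$ that minimizes the maximum vertex degree.
The optimum depends strongly on the point set.
A convex polygon has a \emph{zigzag triangulation}, in which every vertex lies in at most three triangles, while other sets force a vertex of degree $n-1$.

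The complexity of many other optimality criteria is known.
The longest edge~\cite{edelsbrunner_tan} and several measures of triangle shape~\cite{edge_insertion} can be optimized in polynomial time.
Minimizing the total edge length is NP-hard, as shown by Mulzer and Rote~\cite{mulzer_rote}, and so is maximizing the shortest edge, as shown by Fekete~\cite{fekete}.

For the maximum degree, the closest result is due to Jansen~\cite{jansen}.
He proved that it is NP-complete to decide whether a plane straight-line \emph{graph} can be completed to a triangulation of maximum degree at most seven.
Kant and Bodlaender~\cite{kant_bodlaender} showed hardness of the corresponding completion problem for abstract planar graphs.
Van Kreveld, L\"offler, and Silveira~\cite{first_order} showed hardness when only first order Delaunay triangulations are admitted.
In each of these settings, the instance fixes a part of the edge set.
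The case of a plain point set is mentioned as open by van Beusekom et al.~\cite{near_delaunay} in 2021, and we are not aware of later progress on it.
It can be solved in $n^{O(\sqrt n)}$ time with the algorithm of Marx and Miltzow~\cite{marx_miltzow}.
We study the following decision version.

\begin{definition}[\textsc{Degree-$k$ Triangulation}]
Let $k$ be a fixed integer.
Given a set $S$ of points with integer coordinates in general position, the \textsc{Degree-$k$ Triangulation} problem asks whether $S$ has a triangulation in which every vertex has degree at most~$k$.
\end{definition}

The difficulty in a hardness proof is that a degree bound does not penalize long edges.
Without prescribed edges, there is no evident way of keeping gadgets apart, as a vertex with one unit of spare degree may be joined to a remote part of the construction.
We get around this by a global count.
In a maximal planar graph of maximum degree six, at most $6r$ vertices have distance $r$ from a given vertex.
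On the other hand, a point on one of the first convex layers is close to the convex hull in every triangulation.
We choose the sizes of the layers such that these two bounds meet.
Every feasible triangulation then contains a spanning piece of the regular triangular grid, and all that remains to be chosen is which grid vertex goes to which point.
This choice is rich enough to encode \textsc{3-SAT}.

\subsection{Motivation}
Small degrees are desirable in meshes.
For example, with linear finite elements, the degree of a vertex bounds the number of off-diagonal entries in its row of the stiffness matrix.
A degree bound is one of the constraints that lead to the study of near-Delaunay triangulations in~\cite{near_delaunay}, where such triangulations are found by enumeration.
Flip graphs of bounded-degree triangulations have been investigated by Aichholzer et al.~\cite{flip_graphs}.
Our result shows that it is already hard to tell whether such a flip graph is empty.
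The bound six is of particular interest, since it is the degree of the regular triangular mesh, and the smallest bound that large point sets with few extreme points can attain.

\subsection{Results}
Table~\ref{tbl:overview} compares our results to earlier work.
In Section~\ref{sec:hardness}, we prove that \textsc{Degree-6 Triangulation} is NP-complete.
This removes the prescribed edges from Jansen's theorem and lowers its degree bound.
In Section~\ref{sec:variants}, we use the same point sets for two related problems.
In one of them the degree of every point is given, and in the other the whole abstract graph is given.
In Section~\ref{sec:five}, we show that degree bounds up to five can be handled in polynomial time.
We do not determine the complexity for fixed $k\ge 7$; see Section~\ref{sec:larger}.

\begin{table}[ht]
\footnotesize
\centering
\begin{tabular}{|p{12em}|p{13em}|c|c|}
\hline
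 & Earlier work & Degree $\le 5$ & Degree $\le 6$ \\ \hline\hline
Point set & $n^{O(\sqrt n)}$ time~\cite{marx_miltzow} & P (Thm.~\ref{thm:five}) & NP-c.\ (Thm.~\ref{thm:main}) \\ \hline
Prescribed edges & NP-c.\ for degree $\le 7$~\cite{jansen} & P (Thm.~\ref{thm:five}) & NP-c.\ (Thm.~\ref{thm:main}) \\ \hline
Prescribed degrees & $n^{O(\sqrt n)}$ time~\cite{marx_miltzow} & P (Thm.~\ref{thm:five}) & NP-c.\ (Thm.~\ref{thm:degrees}) \\ \hline
Prescribed maximal planar graph & NP-c.~\cite{biedl_vatshelle} & $n\le 12$ & NP-c.\ (Thm.~\ref{thm:embedding}) \\ \hline
\end{tabular}
\caption{Complexity of finding triangulations of small degree. The last two columns refer to points in general position.}
\label{tbl:overview}
\end{table}

\section{NP-hardness of \textsc{Degree-6 Triangulation}}\label{sec:hardness}
We first describe the structure that the degree bound imposes on suitable point sets.
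Then we introduce an auxiliary problem on tokens, reduce \textsc{3-SAT} to it, and represent its instances by such point sets.

Throughout, a point \emph{sees} a directed segment $uv$ if it lies strictly to the right of the line directed from $u$ to~$v$.
Polygons are directed counterclockwise, so a point sees an edge of a convex polygon if it is on the outer side of the supporting line.

\subsection{Rings}
Consider a path in a plane graph such that all faces around its inner vertices are triangles.
The \emph{left angle} at an inner vertex is the number of faces at that vertex on the left side of the path.
The \emph{right angle} is defined in the same way.
The two angles add up to the degree.

\begin{lemma}\label{lem:angles}
If the path is a shortest path, then all its angles are at least~$2$.
Moreover, on neither side do consecutive angles form a pattern $2,3,\dots,3,2$ with zero or more entries~$3$.
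\end{lemma}
\begin{proof}
An angle of $1$ gives a shortcut.
For the second claim, take a shortest path $v_0\dots v_r$ whose left angles are exactly $2,3,\dots,3,2$, with $r\ge 3$ minimal.
The two faces to the left of $v_1$ are $v_0v_1z$ and $v_1v_2z$ for some vertex~$z$.
So $v_0zv_2\dots v_r$ is a shortest path as well, and so is $zv_2\dots v_r$.
On the latter path, the left angle at $v_2$ has dropped by one.
This gives an angle of $1$ or a shorter pattern, a contradiction.
The right side is symmetric.
\end{proof}

The next lemma is a discrete analogue of Bishop's classical volume comparison for non-negative curvature.
We include a proof for completeness.

\begin{lemma}\label{lem:growth}
In a maximal planar graph of maximum degree at most six, at most $6r$ vertices have distance $r\ge1$ from a given vertex~$o$.
\end{lemma}
\begin{proof}
Fix a plane embedding.
The left angles of a shortest path are $2$, $3$, or~$4$.
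We show by induction on the distance that every vertex is reached from $o$ by a shortest path without a left angle~$4$.
Take such a path to a neighbor that is closer to $o$ and append the last edge.
Only the last left angle can be~$4$.
At a vertex with left angle $4$, the right angle is $2$, and we can reroute the path through the other vertex shared by the two faces on the right.
This replaces the $4$ by a $2$ and increases the left angles at the adjacent inner vertices by one.
If the preceding angle has become $4$, we repeat the step there, which turns the $2$ just created into a~$3$.
The single $4$ thus moves towards $o$ until it disappears.

By Lemma~\ref{lem:angles}, the resulting path has at most one left angle $2$, and all other left angles are~$3$.
A path is determined by its first edge and its left angles.
There are at most six choices for the former and $r$ for the latter.
\end{proof}

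Let $S$ be in general position with a triangular convex hull, and let $o$ be a vertex of the hull.
Let $L_1,\dots,L_\rho$ be the \emph{convex layers} of $S\setminus\{o\}$, i.e., $L_r$ is the vertex set of the convex hull of the points that remain after removing $o$ and $L_1,\dots,L_{r-1}$.
We call $S$ \emph{tight} if
\[
|S|=1+\sum_{r=1}^{\rho}6r \enspace .
\]

A \emph{ring system} of a tight set is a partition of $S\setminus\{o\}$ into cyclic sequences $R_1,\dots,R_\rho$ with $|R_r|=6r$, called \emph{rings}, with the following additional data.
Six vertices of each ring are marked as \emph{corners}.
For $r\ge 2$, every edge of $R_r$ has an \emph{apex} in $R_{r-1}$, such that the following holds.
\begin{itemize}
\item[(R1)] When we traverse the edges of $R_r$, their apexes run once around $R_{r-1}$ in its cyclic order. Every corner occurs twice in succession, and every other vertex occurs once.
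\item[(R2)] The corners of $R_r$ are the vertices whose two edges have the same apex. For any other vertex $x$, the apexes of its two edges form an edge of $R_{r-1}$, called the \emph{base} of~$x$.
\item[(R3)] Every edge is seen by its apex, and every vertex that is not a corner lies to the left of its base.
\end{itemize}
Conditions (R1) and (R2) describe the concentric hexagons around a vertex of the triangular grid.
Note that being a corner is a combinatorial property and says nothing about the position of the point.

\begin{lemma}\label{lem:rings}
Let $T$ be a triangulation of maximum degree at most six of a tight set~$S$.
Then $S$ has a ring system in which every ring is a simple counterclockwise polygon of~$T$, every apex is adjacent in $T$ to both ends of its edge, and
\begin{equation}\label{eq:depth}
L_1\cup\dots\cup L_r\subseteq R_1\cup\dots\cup R_r \qquad\text{for all } r.
\end{equation}
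\end{lemma}
\begin{proof}
As the hull is a triangle, $T$ is a maximal planar graph.
Let $V_r$ be the set of vertices at distance $r$ from~$o$.
The other two hull vertices are in~$V_1$.
Any further point $p\in L_r$ is interior, so it has a neighbor in every open half-plane with $p$ on its boundary.
One such half-plane misses $L_r\cup\dots\cup L_\rho$.
By induction, the points of $L_r$ have distance at most $r$ from~$o$.
Hence $V_1,\dots,V_\rho$ cover $S\setminus\{o\}$, and tightness together with Lemma~\ref{lem:growth} gives $|V_r|=6r$ for all $r\le\rho$.
It remains to order each $V_r$ into a ring.

We show by induction that $V_r$ is the vertex set of a simple polygon $R_r$ of $T$, that the vertices outside $R_r$ are those at distance less than $r$, and that each vertex of $R_r$ has two edges to the outside, except for six corners that have one.
For $r=1$, we take the cycle of neighbors of~$o$.

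Let $r<\rho$.
For $y\in R_r$, list the edges at $y$ inside $R_r$, in the order from the predecessor of $y$ to its successor~$y^+$.
The list has at most two entries, or three if $y$ is a corner.
Call all entries but the last one \emph{leading}.
There are at most $6r+6$ leading entries in total.
If $yz$ is the last entry at $y$ and $z\in V_{r+1}$, then $yy^+z$ is a face, and $y^+z$ is the first entry at~$y^+$.
It follows that every $z\in V_{r+1}$ is the far end of a leading entry.
Otherwise, going around the ring, we would find that each list consists only of the edge to $z$, and $V_{r+1}=\{z\}$.

Since $|V_{r+1}|=6r+6$, all lists have their maximum length, and the leading entries end at distinct vertices of~$V_{r+1}$.
The last entry at $y$ and the first entry at $y^+$ end at the same vertex, and consecutive entries of a list span a face.
So the far ends of the leading entries, taken in order, form a cycle $R_{r+1}$, and the faces inside $R_r$ that touch $R_r$ fill the annulus between the two cycles.
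We let the apex of an edge of $R_{r+1}$ be the third vertex of its face in this annulus.
Then (R1) and (R2) hold, and the numbers of edges to the outside are as claimed.
The annulus is to the left of $R_r$ and to the right of $R_{r+1}$, which gives~(R3).
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that a tight set $S$ has a ring system in which $R_1$ is the convex polygon $L_1$ and $R_\rho$ is a convex polygon.
Take the edges of the rings, join $o$ to all of $R_1$, join every apex to both ends of its edge, and add any zigzag triangulation of~$R_\rho$.
The result is a triangulation of $S$ of maximum degree six, in which all vertices not on $R_\rho$ have degree exactly six.
\end{lemma}
\begin{proof}
One edge of $L_1$ is an edge of $\conv(S)$, and $o$ sees the other five.
Consider the five triangles they form with $o$, the triangles formed by an edge and its apex, those formed by a vertex and its base, and those of the zigzag.
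Direct all of them counterclockwise.
By (R1)--(R3), their directed sides cancel in opposite pairs, except for the three edges of the hull.
Adding up winding numbers, we see that almost every point of $\conv(S)$ lies in exactly one triangle.
As $S$ is in general position and each of its points is used, we have a triangulation of~$S$.

A ring vertex lies in three triangles on the outer side of its ring and, if it is not on $R_\rho$, in three on the inner side.
For a corner, these numbers are two and four.
(For the vertices of the hull, we count the unbounded face as a triangle.)
The zigzag contributes at most three triangles to each vertex of~$R_\rho$.
\end{proof}

\subsection{Placing tokens}
In our point sets, some layers will be too small to form a ring, so that the ring has to borrow points from the next layer.
The following problem describes the choices that this leaves.
A token stands for a borrowed point, and a shift for turning a ring against the previous one.

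\begin{definition}[\textsc{Token Placement}]
An instance consists of a number $s\ge1$ and of \emph{rounds} $1,\dots,q$.
Round $j$ has a bit $\nu_j\in\{0,1\}$ and a non-empty set of \emph{slots}.
Slots are positive integers, and no slot belongs to two rounds.
Each slot $p$ has a non-empty interval $[\ell(p),h(p)]$ of positive integers, its \emph{labels}.
Consecutive slots $p<p'$ of a round satisfy
\begin{equation}\label{eq:continuity}
\ell(p')\le h(p)+1 \enspace .
\end{equation}
All numbers are given in unary.
A \emph{solution} selects, in every round $j$, a \emph{shift} $\tau\in\{0,\nu_j\}$ and slots $p_1<\dots<p_s$ for the \emph{tokens} $1,\dots,s$, such that
\begin{equation}\label{eq:token}
\ell(p_t)\le t+\tau+N(p_t)\le h(p_t) \qquad\text{for all } t.
\end{equation}
Here, $N(p)$ is the number of tokens of round $j-1$ on slots less than $p$, and $N(p)=0$ in the first round.
The \textsc{Token Placement} problem asks whether there is a solution.
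\end{definition}

We call $t+\tau+N(p_t)$ the \emph{value} of token~$t$.
Observe that the values in a round are strictly increasing.

Let $\phi$ be a 3-SAT formula with $m$ clauses, none of which contains a variable together with its negation.
We set $s=3m$ and divide the line into $m$ consecutive \emph{columns}, one for each clause.
Only the left-to-right order of the slots matters, so we describe this order and number the slots by their rank in the end.

In the first round, each column has three \emph{inner} slots, and the $t$th of all these $3m$ slots has the single label~$t$.
For each variable $z$ in turn, we then add a \emph{choice} round, a \emph{merge} round, and a \emph{split} round.
We have $\nu_j=1$ exactly in the choice rounds.
In each of the added rounds, a column has three inner slots and two \emph{guards}.
The guards are to the left and to the right of all other slots created so far in the column.
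The labels in column $i$ are obtained by adding $6(i-1)$ to the following ones; note that (\ref{eq:continuity}) holds within and between the columns.
\begin{center}
\begin{tabular}{l|c|ccc|c}
 & left guard & first & second & third & right guard\\ \hline
choice & $[1,4]$ & $5$ & $[3,5]$ & $3$ & $[4,7]$\\
merge and split & $[1,3]$ & $4$ & $3$ & $4$ & $[4,6]$
\end{tabular}
\end{center}
To place the inner slots, let \emph{gap~1} be the part of the column between the first and the second inner slot of the previous round, and let \emph{gap~2} be the part between the second and the third.
\begin{itemize}
\item \emph{Choice.} If the clause contains the literal $z$, all three inner slots are in gap~2. If it contains $\neg z$, all three are in gap~1. Otherwise, the first is in gap~1, the third is in gap~2, and the second is anywhere between them.
\item \emph{Merge.} The first inner slot is in gap~1 and the second is in gap~2. The third is between the third inner slot and the right guard of the previous round.
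\item \emph{Split.} All three inner slots are in gap~2. In the very last round, we omit the second and the third one, which preserves~(\ref{eq:continuity}).
\end{itemize}

\begin{lemma}\label{lem:tokens}
This instance has a solution if and only if $\phi$ is satisfiable.
For every satisfying assignment, there is a solution whose shifts in the choice rounds are the truth values of the variables.
\end{lemma}
\begin{proof}
Call a round \emph{orderly} if, for every $i$, column $i$ holds the tokens $3i-2$, $3i-1$, and~$3i$.
The middle one of these is then on an inner slot.
When looking at column $i$, we use \emph{local} numbers: we subtract $3(i-1)$ from $t$ and from $N$, and $6(i-1)$ from labels and values.

We first show that all rounds of a solution are orderly.
In the first round, all slots are occupied.
In a choice round, every label of an inner slot is at least as large as every label of a later inner slot of the same column.
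As the values increase strictly, at most one inner slot per column is occupied.
Since there are $3m$ tokens, both guards and one inner slot are occupied in every column.

Now consider a merge or split round that follows an orderly round.
Locally, we have $N=0$ at the left guard and $N=3$ at the right guard.
We claim that $N\in\{1,2\}$ at the inner slots.
In a merge round, this holds because they lie between the occupied guards of the choice round.
In a split round, they lie in gap~2.
The first token of the preceding merge round is to the left of this gap, as the middle one is on an inner slot.
If the third token were also to the left of the gap, it would be on the second inner slot of the merge round, with value at least $3+1$, whereas the label is~$3$.
This proves the claim.
Subtracting $N$ from the labels in the table, we see that only tokens with local number $1$, $2$, or $3$ can be placed in the column.
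So the round is orderly.

Given a solution, set $z$ to true if and only if its choice round has shift~$1$.
Suppose that some clause is not satisfied.
We show that the middle token of its column is on the third inner slot in all merge rounds, and on the second in all other rounds.
This is true for the first round.
If the token is on the second slot before a choice round, then $N=1$ in gap~1 and $N=2$ in gap~2.
Its value $2+\tau+N$ matches the first slot only if $\tau=1$ and this slot is in gap~2, and it matches the third slot only if $\tau=0$ and this slot is in gap~1.
In both cases, $z$ would satisfy the clause.
So the token is on the second slot again.
In the merge round, its value would be $3$ on the first slot and $4$ on the second, so it is on the third.
In the split round, we thus have $N=1$ in gap~2, and the value $3$ matches only the second slot.
But the last round has no such slot, a contradiction.

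Conversely, take the shifts from a satisfying assignment.
After the first round, put the outer two tokens of each column on the guards, where their local values $1+\tau$ and $6+\tau$ are labels.
At an inner slot, we then have $N=1$ or $N=2$, according to whether it is to the left or to the right of the previous middle token.
Let the middle token use the second, third, and second slot as above, until we reach the first variable that satisfies the clause.
From this choice round on, we proceed as follows.

In a choice round, the token takes the first slot if $\tau=1$, and the third if $\tau=0$.
This needs $N=2$ and $N=1$, respectively, which holds the first time by the position of the slots.
In the merge round, it takes the first slot (where $N=2$) if it was on the first, and the second slot (where $N=1$) if it was on the third.
In the split round, we therefore have $N=2$ in gap~2, and the value $4$ matches both the first and the third slot.
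We take the first if the next variable is true or does not exist, and the third otherwise.
Then $N=2$ in both gaps, or $N=1$ in both gaps, as needed in the next choice round.
\end{proof}

\subsection{The point set}\label{sec:points}
Consider an instance of \textsc{Token Placement} with largest slot $P$ and largest label~$H$.
Let $M=H+2s+1$ and $W=M(P+1)+s$.
Set $w_0=\beta_0=W$ and, for $j=1,\dots,q$,
\begin{equation}\label{eq:sizes}
\alpha_j=w_{j-1}-s+1-\nu_j, \qquad \beta_j=\alpha_j+2s+1, \qquad w_j=\beta_j-s \enspace .
\end{equation}
Then $w_j=w_{j-1}+2-\nu_j$, so $W\le w_j\le W+2j$ and $\alpha_j\ge M(P+1)$.

Our set $S$ consists of a point $o$ and of $\rho=W+1+2q$ layers.
The last ones are denoted by $A_j=L_{W+2j}$ for $1\le j\le q$ and $B_j=L_{W+2j+1}$ for $0\le j\le q$.
Every layer $L_r$ with $r\ge2$ is divided into a row of \emph{lower points} and a row of \emph{upper points}, with the following sizes.
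\begin{center}
\begin{tabular}{l|c|c}
layer & number of points & number of lower points\\ \hline
$L_r$, $2\le r\le W+1$ & $6r$ & $r-1$\\
$L_r=A_j$, $j\ge1$ & $6r-s$ & $\alpha_j$\\
$L_r=B_j$, $j\ge1$ & $6r+s$ & $\beta_j$
\end{tabular}
\end{center}
Each upper row has more than $5r$ points.
With $|L_1|=6$, the total number of points is $n=1+3\rho(\rho+1)$, which is polynomial in the size of the instance.
The points of a row are numbered from left to right.

\paragraph*{Interleaving the rows.}
Round $j$ is encoded by the way in which the lower rows of $B_{j-1}$ and $A_j$ interleave.
We choose non-decreasing integers $c(1),\dots,c(\alpha_j)$ with $c(1)=H$ and $c(\alpha_j)=\alpha_j-1$, such that
\begin{equation}\label{eq:interleave}
c(Mp)=Mp+\ell(p)-2 \quad\text{and}\quad c(Mp+1)=Mp+h(p)
\end{equation}
for every slot $p$ of round $j$, and $c(k+1)\le c(k)+1$ whenever $k$ is not of the form $Mp$ for such a slot.
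This is possible.
On each stretch before, between, and after the slots, the difference $c(k)-k$ has to drop by an amount that is at most $H$ and, by~(\ref{eq:continuity}), at least~$0$.
The stretch has at least $M-1\ge H$ steps, and in each of them the difference may drop by $0$ or~$1$.
Note that $1\le c(k)<\beta_{j-1}$ for all~$k$.

\paragraph*{Coordinates.}
We first put the two rows of each layer $L_r$, $r\ge3$, on the bottom and top side of a rectangle.
The abscissas are chosen layer by layer.
The two rows of a layer start at the same abscissa and end at the same abscissa, and all abscissas of the next layer are strictly between these two.
The $k$th lower point of $A_j$ gets an abscissa strictly between those of the lower points number $c(k)$ and $c(k)+1$ of~$B_{j-1}$.
Afterwards, we replace the abscissas by their ranks, so that they are integers between $1$ and~$n$.
The rows of $L_r$ have ordinates $-d_r$ and $d_r$.
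Here, $d_\rho=1$, and $d_r=d_{r+1}+n$ if $L_r$ is one of the $A_j$, and $d_r=d_{r+1}+1$ otherwise.

All these points lie in the square $[-n^2,n^2]^2$.
In units of $n^2$, the remaining points are $o=(0,50)$ and
\[
L_1=\{(\pm7,-6),(\pm3,23),(\pm1,31)\}, \qquad
L_2=\{(0,-5)\}\cup\{(i,30-i^2): i=-5,\dots,5\},
\]
where $(0,-5)$ is the only lower point of~$L_2$.
The convex hull is the triangle on $o$ and $(\pm7,-6)$.
Both $L_1$ and $L_2$ are convex polygons, $L_2$ is inside $L_1$, and the square is inside~$L_2$.

Finally, we bend the rows and remove all collinearities.
Number all points from $1$ to $n$ and move the $i$th point $(\xi,\eta)$ to
\[
(K^2\xi+i,\; K^2\eta\pm K\xi^2+i^2) \enspace ,
\]
with the positive sign exactly for the lower points.
The orientation determinant of three points becomes a polynomial in $K$ of degree at most four, whose integer coefficients are polynomially bounded in~$n$.
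Its constant term is a non-zero Vandermonde determinant.
For a suitable $K$ that is polynomial in $n$, each of these polynomials has the sign of its leading non-zero coefficient.
The coefficient of $K^4$ is the old determinant.
For three points of a horizontal row, it vanishes, and the coefficient of $K^3$ is the determinant of the points $(\xi,\pm\xi^2)$.
So the resulting set $S$ is in general position, all triples that were not collinear keep their orientation, and all rows are strictly convex towards the outside.
When comparing abscissas, we always refer to those before this perturbation.

\paragraph*{Properties.}
We will use only the following facts about~$S$.
\begin{itemize}
\item[(G1)] The sets $L_r$ are the convex layers of $S\setminus\{o\}$, and so $S$ is tight.
For $r\ge2$, the polygon $L_r$ traverses its lower row from left to right and its upper row from right to left.
It consists of \emph{lower edges}, \emph{upper edges}, and two \emph{side edges}.
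\item[(G2)] A segment joining two points of a lower row from left to right is seen by all lower points of earlier layers.
It is seen by no upper point and by no point of a later layer.
\item[(G3)] For $r\ge3$, the upper edges of $L_r$ are seen by all upper points of~$L_{r-1}$.
The left side edge is seen by the leftmost upper point of $L_{r-1}$ and, if $r\ge4$, by the leftmost lower point.
The same holds on the right.
\item[(G4)] Let $y$, $a$, and $b$ be lower points of $B_{j-1}$, $A_j$, and $B_j$, respectively.
Then $y$ sees $ab$ if its abscissa is larger than that of $a$, and it sees $ba$ otherwise.
\item[(G5)] The six points of $L_1$, taken from left to right, see both edges of $L_2$ at the upper point with $i=-5,-3,-1,1,3,5$, respectively.
None of them sees both edges at the lower point of~$L_2$.
\end{itemize}
The first three facts are immediate from the nested rectangles.
For (G4), note that before the perturbation $y$ is one unit below the row of $a$ and $b$ is $n$ units above it.
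So the segment $yb$ passes this row at an abscissa that differs from that of $y$ by less than~$1$, and the abscissas of $y$ and $a$ are distinct integers.
For (G5), four points of $L_1$ are vertically above their partners.
The point $(7,-6)$ is below the line $\eta=2\xi-5$ and above the line $\eta=50-9\xi$, which carry the edges at $(5,5)$, and $(-7,-6)$ is symmetric.
Seeing both edges at $(0,-5)$ would require $\eta<-5-2|\xi|$.

Let $a_1,\dots,a_{\alpha_j}$ be the lower points of~$A_j$.
We call $a_ka_{k+1}$ \emph{window}~$k$, and say that a lower point of $B_{j-1}$ is \emph{under} this window if its abscissa is between those of $a_k$ and~$a_{k+1}$.
Suppose that the tokens of round $j$ are on the slots $p_1<\dots<p_s$.
We associate two cyclic sequences with this placement; see Figure~\ref{fig:spike}.
For each $t$, we take the lower point number $Mp_t+2t$ of $B_j$ and insert it into $A_j$ between the two ends of window~$Mp_t$.
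We denote the enlarged layer by $X_j$ and what remains of $B_j$ by~$Y_j$, and we let $Y_0=B_0$.
The points taken are not consecutive and not at the ends of their row, and $Y_j$ has $w_j$ lower points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \i/\x in {1/0,2/4.2,3/5.8,4/8,5/11.5} \coordinate (y\i) at (\x,0);
\foreach \i/\x in {1/1,2/3.2,3/6.8,4/8.8,5/10.8} \coordinate (a\i) at (\x,1);
\foreach \i/\x in {1/1.5,2/2.6,3/3.8,5/6.2,6/7.6,7/9,8/10.3} \coordinate (b\i) at (\x,3.2);
\coordinate (b4) at (5,2.55);
\draw[gray] (a1)--(y1)--(a2)--(y2)--(b4)--(y3)--(a3)--(y4)--(a4)--(y5)--(a5);
\draw[gray] (b1)--(a1)--(b2)--(a2)--(b3)--(b4)--(b5)--(a3)--(b6)--(a4)--(b7)--(a5)--(b8);
\draw[very thick] (y1)--(y5);
\draw[very thick] (a1)--(a2)--(b4)--(a3)--(a5);
\draw[very thick] (b1)--(b8);
\draw[dotted,thick] (a2)--(a3);
\foreach \i in {1,...,5} {\fill (y\i) circle (2pt); \fill (a\i) circle (2pt);}
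\foreach \i in {1,...,8} \fill (b\i) circle (2pt);
\node[below] at (y2) {$y\vphantom{'}$}; \node[below] at (y3) {$y'$};
\node[above left] at (a2) {$a_k$}; \node[above right] at (a3) {$\,a_{k+1}$};
\node[above] at (b4) {$b$}; \node[above] at (b3) {$b^-$}; \node[above] at (b5) {$b^+$};
\node[right] at (11.8,0) {$Y_{j-1}$}; \node[right] at (11.8,1) {$X_j$}; \node[right] at (11.8,3.2) {$Y_j$};
\end{tikzpicture}
\caption{The lower parts of three consecutive rings (bold), not to scale.
The middle ring borrows the point $b$ from the next layer.
Both ends of the base $yy'$ of $b$ have to be under the window (dotted).}
\label{fig:spike}
\end{figure}

\begin{lemma}\label{lem:translation}
Let $Y_{j-1}$ be associated with a placement of round $j-1$ (or be $Y_0$), and let $y_1,y_2,\dots$ be its lower points.
Let $1\le k<\alpha_j$, $1\le t\le s$, and $\tau\in\{0,\nu_j\}$.
Then $y_{k+t+\tau-1}$ and $y_{k+t+\tau}$ are both under window $k$ of $A_j$ if and only if $k=Mp$ for a slot $p$ of round $j$ with $\ell(p)\le t+\tau+N(p)\le h(p)$.
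\end{lemma}
\begin{proof}
The points under window $k$ are the lower points of $B_{j-1}$ with numbers $c(k)+1,\dots,c(k+1)$.
There is at most one of them unless $k=Mp$ for a slot $p$ of round~$j$.
In that case, by~(\ref{eq:interleave}), their numbers range from $Mp+\ell(p)-1\ge Mp$ to $Mp+h(p)\le Mp+H$.
A point missing from $Y_{j-1}$ has a number $Mp'+2t'$, where token $t'$ of round $j-1$ is on the slot $p'\ne p$.
By the choice of $M$, this number is less than $Mp$ if $p'<p$, and larger than $Mp+H$ if $p'>p$.
So no point under the window is missing, and exactly $N(p)$ points to its left are.
Hence $y_e$ is under the window if and only if $k+\ell(p)-1\le e+N(p)\le k+h(p)$.
Applying this to $e=k+t+\tau-1$ and $e=k+t+\tau$ gives the claim.
\end{proof}

\subsection{Correctness}
In both directions, we have to know that the corners stay away from the lower rows.
Call a ring \emph{clean} if none of its lower vertices is a corner.
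By (R1) and (R2), both edges at a corner have a corner as their apex.
Therefore,
\begin{itemize}
\item[($*$)] if $R_{r-1}$ is clean and every lower vertex of $R_r$ is incident to an edge of $R_r$ with a lower apex, then $R_r$ is clean.
\end{itemize}

\begin{lemma}\label{lem:complete}
If the \textsc{Token Placement} instance has a solution, then $S$ has a triangulation of maximum degree six.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:converse} to the rings $L_1,\dots,L_{W+1},X_1,Y_1,\dots,X_q,Y_q$, where $X_j$ and $Y_j$ are associated with the solution.
They have the right sizes, and the last one is convex.
The apexes for $R_2$ are given by~(G5), which makes $R_2$ clean.

Every ring $R_r$ with $r\ge2$ consists of a \emph{lower path} through its lower points, followed by the side edges and upper edges of~$L_r$.
For $r\ge3$, compare the number of vertices on the lower path of $R_{r-1}$ to the number of edges on the lower path of~$R_r$.
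By~(\ref{eq:sizes}), the former exceeds the latter by $\nu_j$ if $R_r=X_j$, and the two are equal in all other cases.
Let $\tau$ be the shift of round $j$ in the first case, and $\tau=0$ otherwise.
As the apex of the $e$th edge of the lower path of $R_r$, we take vertex number $e+\tau$ of the lower path of~$R_{r-1}$.
By induction, $R_{r-1}$ is clean, so this assignment extends uniquely to all edges according to~(R1).
The corners of $R_r$ are defined by (R2), and $R_r$ is clean by~($*$).

It remains to verify~(R3).
Each side edge gets an end of a row of $L_{r-1}$ on the same side as its apex, and this is a lower point only if $R_r$ is one of the~$X_j$.
The upper edges get upper apexes.
So these edges are seen by their apexes due to~(G3).
By (G1) and (G2), all other conditions hold as well, except possibly for those in which a borrowed point $b\in X_j\cap B_j$ is an apex or an end of an edge or base.

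Let $b$ belong to token $t$ and window $k=Mp_t$, and let $b^-$ and $b^+$ be its neighbors in~$B_j$.
The point $b$ is vertex number $k+t$ of the lower path of~$X_j$.
Thus, the edges $a_kb$ and $ba_{k+1}$ have the apexes $y_{k+t+\tau-1}$ and $y_{k+t+\tau}$.
These are under window $k$ by Lemma~\ref{lem:translation}, and see their edges by~(G4).
There are $(k+2t-1)-(t-1)=k+t$ lower points of $Y_j$ to the left of~$b$.
So $b$ is the apex of $b^-b^+$, which it sees because $B_j$ is convex.
Finally, $b^-$ has the base $a_kb$ and $b^+$ has the base $ba_{k+1}$.
They are to the left of their bases if and only if $a_k$ sees $b^-b$ and $a_{k+1}$ sees $bb^+$, which holds by~(G2).
\end{proof}

\begin{lemma}\label{lem:sound}
If $S$ has a triangulation $T$ of maximum degree at most six, then the \textsc{Token Placement} instance has a solution.
\end{lemma}
\begin{proof}
Take the ring system of Lemma~\ref{lem:rings}.
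Recall that a simple polygon visits the vertices of its convex hull in their cyclic order.
Unless $L_r$ is one of the $A_j$, both sides of (\ref{eq:depth}) have the same size.
In particular, $R_r$ is the convex polygon $L_r$ for $r\le W+1$.
The ring $R_2$ is clean by~(G5).
By (G2), lower edges have lower apexes, so ($*$) shows that $R_3,\dots,R_{W+1}=Y_0$ are clean.

Suppose that we have found valid shifts and placements for the rounds before round $j$, and that $R_{W+2j-1}$ is clean and equal to the associated polygon~$Y_{j-1}$.
Let $X$ and $Y$ be the next two rings.
By~(\ref{eq:depth}), $X$ consists of $A_j$ and of $s$ \emph{borrowed} points of $B_j$, and $Y$ is the convex polygon on the rest of~$B_j$.
We show in four steps that $X$ and $Y$ are associated with a valid placement for round $j$, and that $Y$ is clean.

\emph{Step 1: The shape of $X$.}
A borrowed point $b$ sees exactly one edge of $Y$, as $B_j$ is in convex position.
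By (R1) and (R3), it is the apex of this edge and is not a corner.
Two borrowed points that are consecutive in $B_j$ would be apexes of the same edge, which is impossible.
So $b$ is the apex of $b^-b^+$, where $b^-$ and $b^+$ are its predecessor and successor in~$B_j$.
Let $a$ and $a'$ be its predecessor and successor in~$X$.
Then $ab$ is the base of $b^-$ and $ba'$ is the base of $b^+$, and (R3) says that
\begin{equation}\label{eq:spike}
a \text{ sees } b^-b \qquad\text{and}\qquad a' \text{ sees } bb^+ .
\end{equation}
No point of $B_j$ sees an edge of $B_j$, and thus $a,a'\in A_j$.
Since $A_j$ is the vertex set of the convex hull of $X$, the segment $aa'$ is an edge of~$A_j$.
Hence, $X$ arises from $A_j$ by replacing $s$ edges $aa'$ by paths $aba'$.

\emph{Step 2: $X$ is clean.}
The polygon $X$ turns right at a borrowed point $b$, so near $b$ its exterior is the convex wedge spanned by $a$ and~$a'$.
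The apexes of $ab$ and $ba'$ lie outside $\conv(A_j)$ and are joined to $b$ by edges of~$T$.
These edges do not cross $X$, so they leave $b$ inside the wedge, and both cross the segment~$aa'$.
In particular, both apexes see~$aa'$.
Consequently, whether a lower edge of $A_j$ is replaced or not, the resulting edges of $X$ have lower apexes by~(G2).
Every lower point of $A_j$ is incident to such an edge, and so it is not a corner, as $Y_{j-1}$ is clean.
Borrowed points are not corners by Step~1.

\emph{Step 3: The borrowed points.}
Suppose that $s'\le s$ of the borrowed points are lower points.
Then $Y$ has $\beta_j-s'-1=\alpha_j+2s-s'$ edges between lower points.
Their apexes are lower vertices of $X$ by (G2), and they are distinct since $X$ is clean.
There are only $\alpha_j+s'$ such vertices.
It follows that $s'=s$, and that every lower vertex of $X$ is the apex of one of these edges.
So for every borrowed point $b$, the points $b^-$, $b$, and $b^+$ are all lower points, and by (\ref{eq:spike}) and (G2), so are $a$ and~$a'$.
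Thus, the replaced edges are windows, say $k_1<\dots<k_s$.
The lower vertices of $X$ form a path $x_1\dots x_{\alpha_j+s}$, on which the point borrowed for window $k_t$ is~$x_{k_t+t}$.
By (R1), the $e$th edge between lower points of $Y$ has the apex~$x_e$.
To the left of $x_{k_t+t}$, the lower row of $B_j$ therefore has $k_t+t$ points of $Y$ and $t-1$ borrowed points.
So $x_{k_t+t}$ has the number $k_t+2t$ in this row.
Also, $Y$ is clean by~($*$).

\emph{Step 4: The shift.}
By Step~2, the $\alpha_j+s-1=w_{j-1}-\nu_j$ edges $x_ex_{e+1}$ have their apexes among the lower points $y_1,\dots,y_{w_{j-1}}$ of~$Y_{j-1}$.
As this ring is clean, (R1) gives a $\tau\in\{0,\nu_j\}$ such that $x_ex_{e+1}$ has the apex $y_{e+\tau}$ for all~$e$.
The two edges at $x_{k_t+t}$ thus have the apexes $y_{k_t+t+\tau-1}$ and~$y_{k_t+t+\tau}$.
By Step~2, the segments from $x_{k_t+t}$ to these points cross window~$k_t$.
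The ends of the window are then on opposite sides of each segment, so both points are under the window by~(G4).
By Lemma~\ref{lem:translation}, we have $k_t=Mp_t$ for slots $p_1<\dots<p_s$ that satisfy~(\ref{eq:token}).
By Step~3, $Y$ is the polygon $Y_j$ associated with them.
This completes the induction.
\end{proof}

Both the instance of \textsc{Token Placement} and the set $S$ are constructed in polynomial time, and a triangulation is a certificate that is easy to check.
Lemmas~\ref{lem:tokens}, \ref{lem:complete}, and~\ref{lem:sound} now yield the main theorem.

\begin{theorem}\label{thm:main}
\textsc{Degree-6 Triangulation} is NP-complete, even for point sets with a triangular convex hull whose coordinates are bounded by a polynomial in the number of points.
\end{theorem}

The optimum is at most six for satisfiable formulas and at least seven for the others.

\begin{corollary}
\textsc{Min-Max Degree Triangulation} is strongly NP-hard.
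Unless $\mathrm{P}=\mathrm{NP}$, it has no polynomial-time approximation algorithm with a factor less than~$7/6$.
\end{corollary}

\section{Further variants}\label{sec:variants}
The triangulations of Lemma~\ref{lem:complete} are so regular that much of their structure can be revealed without making the problem easier.

\subsection{Prescribed degrees}
The degrees of the points do not determine a triangulation.
Chambers, Ophelders, Schenfisch, and Sollberger~\cite{cardinal} showed that counting the triangulations is \#P-hard when the number of neighbors of each point in each of the four cardinal directions is given.
For ordinary degrees, we show that already the existence question is hard.

\begin{theorem}\label{thm:degrees}
Given a point set $S$ in general position and a number $f(p)\le6$ for each $p\in S$, it is NP-complete to decide whether $S$ has a triangulation in which every point $p$ has degree exactly~$f(p)$.
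This holds even if $f(p)=6$ for all but at most twelve points.
\end{theorem}
\begin{proof}
Let $\phi$ have $v$ variables.
Add $v$ variables that occur in no clause, and construct $S$ as before.
If $\phi$ is satisfiable, then it has a satisfying assignment with exactly $v$ true variables, and by Lemma~\ref{lem:tokens} there is a solution whose shifts add up to~$v$.
We claim that, for such a solution, the last ring and its corners in Lemma~\ref{lem:complete} are known in advance.

The last round has exactly $s$ slots, so all of them are occupied, and this determines $R_\rho=Y_q$.
For the corners, number the vertices of each ring cyclically such that its lower path starts with number~$1$, and let edge $e$ start at vertex~$e$.
We show that the corners of $R_r$, in the order in which we meet them when walking backwards from the lower path, have the numbers $-\sigma-ir$ for $i=0,\dots,5$, where $\sigma$ is the sum of the shifts used up to this ring.
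This holds for $r=2$ by~(G5).
Suppose that it holds for $R_{r-1}$, and that $R_r$ is attached with shift~$\tau$.
Walking backwards, edge $e$ has the apex $e+\tau+i$ after we have passed both edges of $i$ corners.
So the corner $-\sigma-i(r-1)$ is the apex of the edges $e$ and $e-1$ for $e=-(\sigma+\tau)-ir$.
Their common vertex has the number $e$, as claimed.

Fix a zigzag triangulation of~$R_\rho$.
For $p\in R_\rho$, let $f(p)$ be the number of zigzag triangles at $p$, plus two if the number of $p$ is congruent to $-v$ modulo $\rho$, and plus three otherwise.
Let $f(p)=6$ for all other points.
Then $f\le6$, and the values on $R_\rho$ add up to $3(6\rho-2)+18\rho-6=6|R_\rho|-12$.
So at most twelve of them are less than six.
If $\phi$ is satisfiable, the triangulation of Lemma~\ref{lem:converse} has exactly these degrees.
The converse follows from Lemmas~\ref{lem:sound} and~\ref{lem:tokens}.
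\end{proof}

\subsection{Prescribed graphs}
\begin{definition}[\textsc{Point-Set Embeddability}]
Given a planar graph $G$ with $n$ vertices and a set $S$ of $n$ points, the \textsc{Point-Set Embeddability} problem asks whether there is a bijection from the vertices to the points for which the straight-line drawing of $G$ is crossing-free.
\end{definition}

Cabello~\cite{cabello} proved that this problem is NP-complete.
Durocher and Mondal~\cite{durocher_mondal} extended the result to 3-connected graphs, and Biedl and Vatshelle~\cite{biedl_vatshelle} to triangulated ones.
Our construction gives hardness for graphs that carry no information besides their size.
Let $G_\rho$ be the hexagonal piece of the triangular grid that consists of all vertices within distance $\rho$ of a center, with its outer face triangulated by a fixed zigzag.

\begin{theorem}\label{thm:embedding}
\textsc{Point-Set Embeddability} is NP-complete for points in general position and maximal planar graphs of maximum degree six, even for the graphs~$G_\rho$.
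\end{theorem}
\begin{proof}
Take $S$ and $\rho$ from Section~\ref{sec:points}.
A crossing-free drawing of $G_\rho$ on $S$ has $3n-6$ edges.
It is thus a triangulation of maximum degree six, and $\phi$ is satisfiable.
Conversely, if $\phi$ is satisfiable, consider the ring system of Lemma~\ref{lem:complete}.
By (R1) and (R2), a ring with its corners determines the next ring, its apexes, and its corners up to renaming the new vertices.
So the graph of Lemma~\ref{lem:converse} without the zigzag is isomorphic to the piece of the grid, with $R_\rho$ as its boundary.
Since that lemma allows any zigzag, we can use the one of~$G_\rho$.
\end{proof}

By Euler's formula, a maximal planar graph of maximum degree at most five has at most twelve vertices, so the degree cannot be lowered.

\subsection{Remark: larger degree bounds}\label{sec:larger}
Theorem~\ref{thm:main} implies hardness when the degree bound is part of the input.
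It does not imply hardness of \textsc{Degree-$k$ Triangulation} for a fixed $k\ge7$.
For such $k$, the bound corresponding to Lemma~\ref{lem:growth} is exponential in $r$, and a point set attaining it has room for only logarithmically many rounds.
We leave these cases open, as well as the question whether the optimum can be approximated within a constant factor.

\section{Degree bounds forcing small depth}\label{sec:five}
The reduction passes information through a long sequence of nested rings.
For smaller degree bounds, a triangulation cannot be that deep, regardless of the number of convex layers.

\begin{lemma}\label{lem:shallow}
In a triangulation of maximum degree at most five, every vertex has distance at most three from a vertex of the convex hull.
\end{lemma}
\begin{proof}
Otherwise, there is a shortest path $v_0\dots v_4$ whose three inner vertices are not on the hull.
At each of them, the two angles are at least $2$ and add up to at most~$5$.
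By symmetry, we may assume that the left angle at $v_2$ is~$2$.
By Lemma~\ref{lem:angles}, the left angles at $v_1$ and $v_3$ are then~$3$.
So the right angles are $2,2,2$ or $2,3,2$, which contradicts the same lemma.
\end{proof}

It is well known that plane graphs of small depth are amenable to dynamic programming~\cite{baker}.
This has been used for unknown graphs on a given point set by Biedl and Vatshelle~\cite{biedl_vatshelle} and by Marx and Miltzow~\cite{marx_miltzow}.
We give a direct version of this approach, using the fundamental cycles of a breadth-first search as in~\cite{lipton_tarjan}, and make no attempt to optimize the exponent.

\begin{theorem}\label{thm:five}
For $k\le5$, \textsc{Degree-$k$ Triangulation} can be solved in polynomial time.
This remains true if some edges are prescribed, and if every point has its own degree bound or exact degree of at most five.
\end{theorem}
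\begin{proof}
Let $f(p)\le5$ be the bound for the point~$p$.
All triangulations of $S$ have the same degree sum, so exact degrees can be treated as bounds after checking their sum.
Call a triangle with vertices in $S$ \emph{admissible} if its interior contains no point of $S$ and meets no prescribed edge.
A \emph{patch} is a non-empty set of admissible triangles with disjoint interiors such that every point $p$ is a vertex of at most $f(p)$ of them, or of at most $f(p)-1$ if $p$ is on the hull.
We have to decide whether some patch covers $\conv(S)$.

The \emph{border} of a patch consists of the segments that are a side of exactly one of its triangles and are not edges of the hull.
We direct them such that the triangle is on their left.
By general position, the border is exactly the boundary of the covered region in the interior of $\conv(S)$.
It therefore determines this region, and it is empty if and only if the patch covers $\conv(S)$.
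The \emph{signature} of a patch is its border, together with the number of its triangles at each endpoint of a border segment.

Consider two patches whose regions have disjoint interiors.
A common vertex is an endpoint of a border segment in both, since otherwise one patch would cover a whole neighborhood of it in $\conv(S)$.
So from two signatures alone, we can decide in polynomial time whether the regions have disjoint interiors and the union is a patch.
If so, we can also compute its signature, by canceling opposite segments and adding the numbers.

We start with the signatures of all patches that consist of one triangle.
As long as possible, we combine two signatures found so far into a new one, keeping only those with at most ten border segments.
There are $O(n^{20})$ of these, so the process takes polynomial time.
We accept if the empty border occurs.
Every signature we find belongs to a patch, so we accept only feasible instances.

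Conversely, let $T$ be a feasible triangulation.
By Lemma~\ref{lem:shallow}, a breadth-first search from the vertices of the hull gives a spanning forest $F$ of depth at most three.
The edges of $T$ that are neither in $F$ nor on the hull are dual to a spanning tree $D$ on the triangles.
Such an edge $e$, together with the paths in $F$ from its ends to the hull, contains a cycle or a path between two hull vertices that passes through $e$ and splits $\conv(S)$ into two parts.
As $e$ is the only edge between these parts that is not in $F$, they correspond to the two components of $D$ without the dual of~$e$.
So both components are patches with at most $1+3+3=7$ border segments.

Root $D$ at a leaf.
The subtree of every node is obtained by adding at most two smaller subtrees to a single triangle, and the intermediate patch has at most $3+7=10$ border segments.
By induction, we find the signatures of all subtrees, including the empty border of $D$ itself.
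\end{proof}

\end{document}
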